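\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Triangle-free Planar Graphs are a Matching Away from Near-bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raspaud and Wang conjectured that every triangle-free planar graph is near-bipartite, meaning that its vertex set can be partitioned into an independent set and a set inducing a forest. We prove that every such graph has a vertex partition $M,F$ in which $F$ induces a forest and $M$ induces a graph of maximum degree at most $1$. Earlier work gave maximum degree $5$, then $3$, and then $2$. The only remaining value is $0$, which is the conjecture itself. Our proof gives a stronger precoloring theorem and a polynomial-time algorithm.
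\end{abstract}

\section{Introduction}

Call a graph \emph{near-bipartite} when deleting some independent set leaves a forest. We study the relaxation in which the deleted set may contain isolated edges. An \emph{mf-coloring} of a graph $G$ is a partition of $V(G)$ into sets $M$ and $F$ such that $G[M]$ has maximum degree at most $1$ and $G[F]$ is a forest. (The letters stand for matching and forest.) Our goal is to find an mf-coloring of every triangle-free planar graph.

For the induction we precolor some vertices. A vertex of a plane graph is \emph{outer} if it is incident with the outer face, and \emph{inner} otherwise. An \emph{instance} $(G,A)$ is a triangle-free plane graph $G$ together with a set $A$ of outer vertices, which we call \emph{marked}. An edge is \emph{marked} if both of its endpoints are. A vertex is \emph{guarded} if it is outer or has at least two marked neighbors. A \emph{good coloring} of $(G,A)$ is an mf-coloring such that $A\subseteq F$ and no edge of $G[M]$ has a guarded endpoint.

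\begin{main}
Every instance with at most three marked edges has a good coloring, and one can be found in polynomial time.
\end{main}

Borodin and Glebov~\cite{BG} showed that planar graphs of girth at least $5$ are near-bipartite, and Kawarabayashi and Thomassen~\cite{KT} gave a second proof. Raspaud and Wang~\cite{RW} conjectured that girth $4$ suffices. The same question was raised in~\cite{KT} and by Dross, Montassier, and Pinlou~\cite{DMP}. A positive answer would strengthen Gr\"otzsch's Theorem~\cite{Gr}, since forests are $2$-colorable.

Dross, Montassier, and Pinlou also asked for the least $d$ such that every triangle-free planar graph has a vertex partition into a forest and a forest of maximum degree at most $d$. They proved $d\le5$. Feghali and \v{S}\'amal~\cite{FS} proved $d\le3$, and Liu and Xu~\cite{LX} proved $d\le2$. Taking $A=\emptyset$ in the Main Theorem gives $d\le1$.

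\begin{theorem}\label{thm-planar}
Every triangle-free planar graph has an mf-coloring. In particular, it becomes near-bipartite after we delete the edges of some induced matching.
\end{theorem}

The earlier bounds allow arbitrarily large components in both parts, while in Theorem~\ref{thm-planar} each component of one part has at most two vertices. We do not prove the conjecture of Raspaud and Wang. Section~\ref{why-sec} identifies the steps at which we need edges inside $M$.

Another line of work obtains such partitions from edge-density alone. Cranston and Yancey~\cite{CY} proved that, apart from graphs containing one of finitely many exceptions, a graph is near-bipartite if every vertex set $W$ spans at most $(8|W|+4)/5$ edges. Choi, Kostochka, and Yancey~\cite{CKY} proved that a multigraph has an mf-coloring if every $W$ spans at most $(7|W|+1)/4$ edges. Both bounds are sharp. A triangle-free planar graph on $n$ vertices can have $2n-4$ edges, so neither result covers this class.

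Marking a vertex has the same effect as giving it a neighbor that must be isolated in $G[M]$. This yields the following strengthening of Theorem~\ref{thm-planar}. It resembles the theorem of Gr\"unbaum and Aksenov~\cite{Ak} that planar graphs with at most three triangles are $3$-colorable.

\begin{theorem}\label{thm-root}
Let $r$ be a vertex of a planar graph $G$. If $G$ has at most three triangles and each of them contains $r$, then $G$ has an mf-coloring with $r\in M$ and $N(r)\subseteq F$.
\end{theorem}

To deduce this, draw $G$ with $r$ outer, apply the Main Theorem to $(G-r,N(r))$, and add $r$ to $M$.

Our proof builds on several earlier ideas. Induction with constraints on the outer face is due to Thomassen~\cite{Th}, and it was applied to these partitions in~\cite{KT} and~\cite{FS}. Feghali and \v{S}\'amal force an independent set of outer vertices into $F$ and impose a stricter degree bound on outer vertices. In one reduction they also leave a neighbor of the deleted vertices unconstrained. We use versions of all three devices. The main difference is that we have no precolored path. Instead we allow three marked edges anywhere on the outer face, so every separation has a side with at most one of them. We color the other side first, sometimes after adding a small gadget to it. This is in the spirit of the gap lemmas and edge-gadgets of~\cite{CY}.

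\subsection{Proof Outline}

We consider a minimal counterexample and proceed in three steps.

\textbf{Step 1: Short cycles bound faces.} A coloring of a cycle of length at most $5$ can be simulated with three marked edges. So we can color the outside of such a cycle first, and then its inside.

\textbf{Step 2: Short paths between marked vertices lie on faces.} A path crossing the graph has a side with at most one marked edge. If that side has none, then it can accept any coloring of the path produced by the other side. If it has exactly one, then the other side can afford one more marked edge. We spend this edge on a gadget that rules out the troublesome colorings of the path.

\textbf{Step 3: Removing a marked edge.} We take a vertex $x$ at the end of a path of marked edges, color its unmarked neighbors with $M$, delete them together with $x$, and mark their neighbors. Each $5$-face at $x$ would now create a new marked edge, so we leave one endpoint $p$ of that edge unmarked. Since $p$ has become outer, it is guarded in the smaller instance. Thus, if $p$ gets color $M$, then it has exactly one neighbor in $M$ in the final coloring. In one remaining case we apply this idea at a neighbor of $x$.

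\section{Preliminaries}

Section~\ref{sharp-sec} shows that the hypotheses of the Main Theorem are needed. Section~\ref{pieces-sec} gives a way to color some instances that have many marked edges. Section~\ref{defns-sec} collects notation.

\subsection{Sharpness Examples}\label{sharp-sec}

We cannot allow four marked edges, since they might form a cycle. Likewise, the wheel with four spokes shows that Theorem~\ref{thm-root} fails with four triangles. Four marked edges are too many even when they form a forest. To see this, take two disjoint $4$-cycles, join them by an edge $cc'$, and mark all vertices except $c$ and $c'$. Now both $c$ and $c'$ must be in $M$, and both are guarded.

Theorem~\ref{thm-planar} fails for general planar graphs. In $K_{2,2,2}$, every four vertices span a cycle, and every three vertices induce a graph of maximum degree $2$. Finally, we cannot require any bound on the maximum degree of $G[F]$; see Montassier and Ochem~\cite{MO}.

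\subsection{Pieces}\label{pieces-sec}

Each subgraph $J$ of an instance $(G,A)$ inherits the drawing and the marks, so we view $J$ as the instance $(J,A\cap V(J))$. An instance \emph{splits} if it is the union of two proper induced subgraphs whose common vertices are marked and pairwise adjacent. (There are at most two common vertices, and there may be none.) A \emph{piece} of an instance is an induced subgraph that has at least three vertices and does not split.

\begin{lemma}\label{split-lem}
If an instance splits into $G_1$ and $G_2$, then the union of good colorings of $G_1$ and $G_2$ is a good coloring. Hence an instance has a good coloring whenever each of its pieces has one.
\end{lemma}
\begin{proof}
The common vertices are in $F$, and two forests that intersect in at most a vertex or an edge have a forest as their union. Every other vertex has all its neighbors in one $G_i$, and if it is guarded in the whole instance, then it is guarded in $G_i$. The second statement follows by induction, since a graph with at most two vertices can be colored entirely with $F$.
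\end{proof}

\begin{remark}\label{leaf-rem}
If $vw$ is a marked edge of a piece $J$, then $d_J(v)\ge2$. Otherwise $J$ splits into $J-v$ and the edge $vw$.
\end{remark}

Most of our reductions have the following form. Let $T$ be a vertex set of an instance $(G,A)$ that induces a connected subgraph and contains an outer vertex. Every vertex outside $T$ with a neighbor in $T$ is outer in $G-T$. Let $N$ be a set of unmarked vertices outside $T$, each with a neighbor in $T$. \emph{Deleting $T$ and marking $N$} produces the instance $(G-T,(A\setminus T)\cup N)$. Its marked edges are of three kinds: \emph{old edges} have both endpoints in $A$, \emph{new edges} have both endpoints in $N$, and \emph{cross edges} have one endpoint in each.

\begin{lemma}\label{count-lem}
\begin{enumerate}[(a)]
\item In a piece of any instance, each vertex is incident with at most two marked edges.
\item Let $J$ be a piece of the instance formed from $(G,A)$ by deleting $T$ and marking $N$. Then $J$ has at most two cross edges. If $J$ contains a vertex $y\in A$ that has a neighbor in $T$ and no neighbor in $N$, then $J$ has at most one cross edge.
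\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be a piece, and let $J^+$ be a plane multigraph formed from $J$ by adding a vertex $r$ and edges from $r$ to marked vertices. Suppose that $D$ is a cycle of length $2$ or $3$ through $r$, and that no other edge of $J^+$ has both endpoints on $D$. Since $J$ does not split, $J-V(D)$ is connected. So one of the two regions bounded by $D$ contains no vertex, and this region is a face. Hence $D$ occupies a \emph{corner} at $r$, that is, an angle between two consecutive edges. Distinct cycles occupy distinct corners.

For (a), join $r$ once to each marked vertex of $J$. Each marked edge $vw$ gives a triangle $rvw$, and the edge $rv$ borders at most two corners.

For (b), draw a vertex $r_0$ in the outer face of $G$, and join it to each vertex of $A\cap V(J)$ and to one outer vertex of $T$. Contract $T$ to a vertex $t$, and then contract $r_0t$ to a vertex $r$. Form $J^+$ by keeping only $J$, the edges that joined $r_0$ to $A\cap V(J)$, and one edge that joined $t$ to each vertex of $N\cap V(J)$. The edges coming from $r_0$ are consecutive around $r$. So at most two corners lie between an edge from $r_0$ and an edge from $t$. Each cross edge of $J$ gives a triangle that occupies such a corner. If $y$ exists, then we also keep one edge from $t$ to $y$. This creates a cycle of length $2$ that occupies one of these corners. No cross edge is incident with $y$, so the triangles still occupy corners, and there is at most one of them.
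\end{proof}

\subsection{Definitions and Notation}\label{defns-sec}

All graphs are finite, and they are simple except in the previous proof. For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$. An \emph{inner face} is a bounded face, and a \emph{$k$-face} is an inner face bounded by a cycle of length $k$. We name a face by its boundary cycle. Given an mf-coloring, an \emph{$M$-edge} is an edge of $G[M]$, and an \emph{$F$-path} is a path in $G[F]$.

We use the following fact without comment. In a $2$-connected plane graph, if a path $uvw$ lies on the boundaries of two distinct faces, then $d(v)=2$.

\section{Proof of the Main Theorem}\label{proof-sec}

One instance is \emph{smaller} than another if it has fewer unmarked vertices, or equally many unmarked vertices and fewer vertices in total. Suppose that some instance with at most three marked edges has no good coloring, and let $(G,A)$ be a smallest one. Lemma~\ref{split-lem} shows that $G$ does not split. It also gives the following principle.
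\begin{equation}\label{star}
\text{A smaller instance has a good coloring if each of its pieces has at most three marked edges.}\tag{$*$}
\end{equation}
We reach a contradiction in Section~\ref{finish-sec}, and we treat the running time in Section~\ref{alg-sec}.

\subsection{Basic Lemmas}

Our first lemma says that an instance with at most one marked edge has room for a precolored vertex.

\begin{lemma}\label{one-vertex}
Let $(H,B)$ be an instance with at most one marked edge and with no more unmarked vertices than $(G,A)$. If $v$ is an unmarked outer vertex of $H$, then $(H,B)$ has a good coloring with $v\in F$ and a good coloring with $v\in M$.
\end{lemma}
\begin{proof}
For the first coloring, mark $v$. By Lemma~\ref{count-lem}(a), each piece now has at most three marked edges, so \eqref{star} applies. For the second, delete $\{v\}$ and mark $N(v)\setminus B$. There are no new edges, since $H$ is triangle-free. So \eqref{star} applies by Lemma~\ref{count-lem}(b), and we add $v$ to $M$. In both reductions, every remaining vertex that was guarded is still guarded.
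\end{proof}

\begin{lemma}\label{conn-lem}
Every unmarked vertex of $G$ has degree at least $3$, and $G$ is $2$-connected.
\end{lemma}
\begin{proof}
If $v$ is unmarked and $d(v)\le2$, then take a good coloring of $G-v$. Add $v$ to $M$ if it has two neighbors in $F$, and add it to $F$ otherwise. This is a good coloring of $G$, a contradiction.

Clearly $G$ has at least three vertices. Since $G$ does not split, it is connected and has no marked cut vertex. Suppose $v$ is an unmarked cut vertex. We write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are proper subgraphs sharing only $v$, as follows. If $v$ is outer, then we name them so that $G_2$ has at most one marked edge. If $v$ is inner, then all outer vertices lie in one component of $G-v$, and we put this component in $G_1$; now $G_2$ has no marked vertex. In both cases $v$ is outer in $G_2$, and each guarded vertex of $G$ is guarded in each $G_i$ containing it. Color $G_1$ by minimality. By Lemma~\ref{one-vertex}, $G_2$ has a good coloring that agrees at $v$. No $M$-edge of $G_2$ is incident with $v$, so the union is a good coloring of $G$, a contradiction.
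\end{proof}

Let $C$ be the cycle bounding the outer face of $G$. Since $G$ does not split, every marked edge lies on $C$. So each marked edge lies on exactly one inner face. Since $C$ has at least four edges, it has an unmarked vertex. Thus Lemma~\ref{one-vertex} shows that $G$ has at least two marked edges.

\begin{lemma}\label{cycle-lem}
Every cycle of length at most $5$ in $G$ bounds an inner face.
\end{lemma}
\begin{proof}
Such a cycle has no chord, so it suffices to show that no vertex lies inside it. Suppose otherwise, and choose a counterexample $D$ whose disk is minimal. (Possibly $D=C$.) No vertex $u$ inside $D$ has two neighbors on $D$. Indeed, the two edges would divide the disk into smaller disks bounded by cycles of length at most $5$. Both would be faces, so $d(u)=2$, contrary to Lemma~\ref{conn-lem}.

Delete the vertices inside $D$, and take a good coloring of what remains. The graph $D[M]$ has one or two components, each with at most two vertices. Let $S$ be the vertex set of a largest component. If there is a second component, then it is a single vertex $v$, since $|D|\le5$.

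Consider the subgraph drawn in the closed disk bounded by $D$. If $v$ exists, then draw a new vertex $z$ outside the disk and join it to the two neighbors of $v$ on $D$, so that $z$ replaces $v$ on the outer cycle. Let $D'$ be the resulting outer cycle; if $v$ does not exist, then $D'=D$. Form $H$ by deleting $S$, and mark exactly the vertices of the path $P=D'-S$ and the neighbors of $S$.

The path $P$ has at most $4-|S|$ edges. Any other marked edge of $H$ joins two neighbors of $S$ inside $D$. This requires $|S|=2$, and such an edge forms a $4$-cycle with $S$. By our choice of $D$, this $4$-cycle bounds the face inside $D$ incident with the edge $D[S]$. So there is at most one such edge, and $H$ has at most three marked edges. The unmarked vertices of $H$ are unmarked in $G$, as are the vertices of $S$. Hence $H$ is smaller than $G$, and it has a good coloring.

Use this coloring inside $D$. If $v$ exists, then the $4$-cycle through $v$ and $z$ forces $v\in M$, and $v$ is guarded in $H$. So the two colorings agree on $D-S$, and no $M$-edge joins $D$ to its inside. No $F$-path through the inside joins two vertices of $D$, since it would form a cycle with a subpath of $P$. Thus $F$ induces a forest in $G$. No vertex inside $D$ is guarded in $G$, so we have a good coloring of $G$, a contradiction.
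\end{proof}

\begin{lemma}\label{contract-lem}
Let $av$ be an edge of $C$ with $a$ marked. If $v$ is marked, or if $a$ is the only marked neighbor of $v$, then the inner face incident with $av$ is a $4$-face.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{cycle-lem}, $av$ lies on no $4$-cycle. Contract $av$ and mark the resulting vertex. This creates no parallel edges and no triangles, it does not increase the number of marked edges, and it keeps every guarded vertex guarded. By minimality, the new instance has a good coloring. Putting both $a$ and $v$ in $F$ gives a good coloring of $G$, a contradiction.
\end{proof}

\subsection{More Reducible Configurations: Short Separating Paths}

A \emph{$k$-chord} is a path $Q$ of length $k$ that has both ends on $C$ and has no edge or interior vertex on $C$. It divides the disk bounded by $C$ into two closed disks, and the subgraphs drawn in these disks are the \emph{sides} of $Q$. Each marked edge lies in exactly one side. A side is \emph{light} if it has at most one marked edge, so every $k$-chord has a light side.

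\begin{lemma}\label{merge-lem}
Let $Q$ be a $k$-chord with sides $G_1$ and $G_2$. There do not exist mf-colorings of $G_1$ and $G_2$ that agree on $Q$ and satisfy all of the following.
\begin{enumerate}[(i)]
\item Every marked vertex is in $F$, and no $M$-edge has an endpoint that is guarded in $G$.
\item Every $M$-edge of $G_2$ with an endpoint on $Q$ is an edge of $Q$.
\item In at least one of the sides, no $F$-path joins distinct components of $Q[F]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the union of such colorings. By (ii), $M$ induces a graph of maximum degree at most $1$. In the side given by (iii), each tree of $F$ meets the other side in a subpath of $Q$ or not at all. Adding these trees one at a time to the forest of the other side creates no cycle. By (i), the union is a good coloring of $G$, a contradiction.
\end{proof}

Every vertex of $Q$ is outer in both sides, and every other vertex has all its neighbors in its own side. So good colorings of the sides always satisfy (i) and (ii). Also, (iii) is automatic when $Q[F]$ is connected.

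\begin{lemma}\label{chord-lem}
No $1$-chord has a marked end.
\end{lemma}
\begin{proof}
Suppose $av$ is a $1$-chord with $a$ marked; so $v$ is unmarked. Let $G_1$ and $G_2$ be its sides, with $G_2$ light. Color $G_1$ by minimality, and color $G_2$ by Lemma~\ref{one-vertex} so that the colorings agree at $v$. This contradicts Lemma~\ref{merge-lem}.
\end{proof}

\begin{lemma}\label{two-chord-lem}
If an inner vertex $c$ has distinct marked neighbors $a$ and $a'$, then $G$ has a $4$-face $caza'$ with $z$ marked.
\end{lemma}
\begin{proof}
Suppose not. Let $G_1$ and $G_2$ be the sides of $Q=aca'$, with $G_2$ light. Since $G$ is triangle-free, each side has a vertex off $Q$. Color $G_1$ by minimality. If $c\in F$, then Lemma~\ref{one-vertex} gives a good coloring of $G_2$ with $c\in F$, contradicting Lemma~\ref{merge-lem}.

So assume $c\in M$. Add to $G_2$ a marked vertex $z$ adjacent to $a$ and $a'$, drawn so that it replaces $c$ on the outer cycle. This instance has at most three marked edges. By assumption, $V(G_1)\setminus V(Q)$ is not a single marked vertex, so the instance is smaller than $G$ and has a good coloring. In this coloring $c\in M$, because of the cycle $caza'$. No $M$-edge is incident with $c$, since $c$ has two marked neighbors. No $F$-path in $G_2$ joins $a$ and $a'$, because of $z$. Again we contradict Lemma~\ref{merge-lem}.
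\end{proof}

We call a vertex $c$ as in Lemma~\ref{two-chord-lem} \emph{special}, and we call $caza'$ its \emph{special face}. A special face has two marked edges, so $G$ has at most one special face and at most one special vertex. The guarded vertices of $G$ are the vertices of $C$ and the special vertex, if it exists.

A \emph{shortcut} is a $k$-chord, with $k\in\{1,2,3\}$, that has exactly $k-1$ marked ends. Thus a shortcut has exactly two unmarked vertices, and they are adjacent. Our next lemma is the key step of this section.

\begin{lemma}\label{shortcut-lem}
Every shortcut has a side that is a $4$-cycle with exactly one marked edge.
\end{lemma}
\begin{proof}
Suppose not. Among all shortcuts $Q$ that violate the lemma, and all light sides $G_2$ of $Q$, choose $Q$ and $G_2$ to minimize $|V(G_2)|$. Let $G_1$ be the other side, let $k$ be the length of $Q$, and let $p$ and $q$ be the unmarked vertices of $Q$. If $k=3$, then the ends of $Q$ are nonadjacent, since otherwise Lemma~\ref{cycle-lem} gives the required side. Hence, for every $k$, each side has a vertex off $Q$.

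\smallskip
\textbf{Case 1: $G_2$ has no marked edge.}
Color $G_1$ by minimality. Since $p$ and $q$ are outer in $G_1$, we may assume $q\in F$. In each of three situations we color $G_2$ so as to contradict Lemma~\ref{merge-lem}.

If $p\in F$, then mark $p$ and $q$ in $G_2$. Every marked edge is incident with $p$ or $q$, and a piece containing both of them contains the edge $pq$. By Lemma~\ref{count-lem}(a), each piece has at most three marked edges, so \eqref{star} gives the coloring.

If $p\in M$ and $p$ is an end of $Q$, then $Q[F]$ is connected. Lemma~\ref{one-vertex} gives a good coloring of $G_2$ with $p\in M$, and hence with $q\in F$.

Finally, suppose $p\in M$ and $p$ has neighbors $a$ and $q$ on $Q$; so $a$ is marked. Add to $G_2$ a vertex $z$ adjacent to $a$ and $q$, replacing $p$ on the outer cycle, and mark $z$ and $q$. Every marked edge is incident with $z$ or $q$, so \eqref{star} applies as above. As in the proof of Lemma~\ref{two-chord-lem}, the resulting coloring has $p\in M$, no $M$-edge at $p$, and no $F$-path in $G_2$ from $a$ to $q$.

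\smallskip
\textbf{Case 2: $G_2$ has exactly one marked edge.}
Form $G_1^+$ from $G_1$ by joining the ends of $Q$ with a new path $L$ of length $4-k$, drawn in place of $C\cap G_2$, and marking the interior vertices of $L$. The path $L$ has exactly one marked edge, so $G_1^+$ has at most three.

We check that $G_1^+$ is triangle-free. This is clear if $k\le2$. Suppose $Q=apqa'$, and $a$ and $a'$ have a common neighbor $w$. By Lemma~\ref{cycle-lem}, $apqa'w$ is a $5$-face of $G$. By Lemma~\ref{contract-lem}, $w$ is unmarked. The path $awa'$ also lies on a second face: this is the outer face if $w$ is outer (by Lemma~\ref{chord-lem}), and the special face if $w$ is inner. So $d(w)=2$, contradicting Lemma~\ref{conn-lem}.

Next we check that $G_1^+$ is smaller than $G$. It suffices to find an unmarked vertex of $G_2$ off $Q$. If there were none, then $G_2$ would have no inner vertex, and the path $C\cap G_2$ would have all interior vertices marked and exactly one marked edge. This path would have length $4-k$, so $G_2$ would be a $4$-cycle, contrary to the choice of $Q$.

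Take a good coloring of $G_1^+$ and restrict it to $G_1$. The special face, if it exists, lies in $G_1$, since it has two marked edges. So every vertex of $G_1$ that is guarded in $G$ is guarded in $G_1^+$, and our coloring of $G_1$ satisfies (i) of Lemma~\ref{merge-lem}. It also satisfies (iii): if $Q[F]$ is disconnected, then it has two components, and these are joined by the $F$-path $L$. Since $Q\cup L$ is a cycle, we may assume $p\in M$. If $q\in F$, then we color $G_2$ with $p\in M$ by Lemma~\ref{one-vertex}, and we contradict Lemma~\ref{merge-lem}.

So $pq$ is an $M$-edge. Thus $p$ and $q$ are not guarded in $G$, and $Q=apqa'$ with $a$ and $a'$ marked. Form $H$ from $G_2$ by deleting $\{p,q\}$ and marking all unmarked neighbors of $\{p,q\}$. Any good coloring of $H$, extended by $p,q\in M$, contradicts Lemma~\ref{merge-lem}. So it suffices to show that each piece of $H$ has at most three marked edges.

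A new edge of $H$ forms a $4$-cycle with $pq$. By Lemma~\ref{cycle-lem}, this cycle bounds the inner face of $G_2$ incident with $pq$. So $H$ has at most one new edge. It has exactly one old edge, so we may assume it has a cross edge $ub$, with $b\in A$. By symmetry, assume $u$ is adjacent to $p$. Let $Q'=apu$ if $u$ is on $C$, and let $Q'=apub$ otherwise. Now $Q'$ is a shortcut of $G$. One of its sides, $G_2'$, is contained in $G_2-q$, and so is light. Its other side contains $G_1$ and $u$, and so has at least five vertices. By the minimality of $G_2$, the side $G_2'$ is a $4$-cycle with exactly one marked edge. This edge is incident with $a$, and it is the old edge of $H$. All edges of $G_2$ at $a$ lie in $G_2'$, so $d_H(a)=1$. By Remark~\ref{leaf-rem}, the old edge lies in no piece of $H$. By Lemma~\ref{count-lem}(b), each piece has at most two cross edges, and hence at most three marked edges.
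\end{proof}

\begin{corollary}\label{face-cor}
Let $avua'$ be a path with $a,a'$ marked, $v,u$ unmarked, and $vu\notin E(C)$. Then $G$ has a $4$-face $xvuy$ with $x$ and $y$ marked. If $v$ is inner, then $x=a$; if $u$ is inner, then $y=a'$.
\end{corollary}
\begin{proof}
Remove $a$ from the path if $v$ is outer, and remove $a'$ if $u$ is outer. What remains is a shortcut, and we apply Lemma~\ref{shortcut-lem}.
\end{proof}

\begin{lemma}\label{gap-lem}
Every unmarked vertex of $C$ has at most one marked neighbor.
\end{lemma}
\begin{proof}
Suppose that $v$ is a counterexample. By Lemma~\ref{chord-lem}, both neighbors of $v$ along $C$ are marked. Delete $\{v\}$ and mark $N(v)\setminus A$. There are no new edges. Let $J$ be a piece of the resulting instance. We assign to the cross edges of $J$ distinct marked edges of $G$ that are not in $J$. It follows that $J$ has at most three marked edges. So \eqref{star} gives a good coloring, and adding $v$ to $M$ yields a contradiction.

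Let $ua'$ be a cross edge of $J$, with $u\in N(v)\setminus A$. Corollary~\ref{face-cor} gives a $4$-face $xvuy$ with $x$ and $y$ marked, and we assign $xy$ to $ua'$. Both $xv$ and $xy$ lie on $C$, so $d_G(x)=2$. By Remark~\ref{leaf-rem}, $xy\notin E(J)$. The edge $xy$ determines its inner face, and hence determines $u$. It also determines $a'$, as follows. If $u$ is inner, then $a'=y$. If $u$ is outer, then $uy\in E(C)$ by Lemma~\ref{chord-lem}, so $d_G(y)=2$. Now $uy\notin E(J)$, by Remark~\ref{leaf-rem}, so $a'$ is the other neighbor of $u$ along $C$.
\end{proof}

By Lemma~\ref{gap-lem}, in Corollary~\ref{face-cor} we always have $x=a$ and $y=a'$.

\subsection{Finishing the Coloring}\label{finish-sec}

An \emph{end pair} is an ordered pair $(x,y)$ such that $xy$ is the only marked edge incident with $x$. The marked edges form a nonempty union of subpaths of $C$, so end pairs exist. By Lemma~\ref{contract-lem}, the inner face incident with $xy$ is a $4$-face. We write it as $xywc$ and call it the \emph{front face} of the pair.

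\begin{lemma}\label{fan-lem}
Let $(x,y)$ be an end pair with front face $xywc$. Suppose that $G$ has no special face other than possibly $xywc$. Then $d(x)=2$ and $w$ is inner.
\end{lemma}
\begin{proof}
Let $c_0,\ldots,c_t,y$ be the neighbors of $x$ in order, where $xc_0\in E(C)$ and $c_t=c$. Suppose, to the contrary, that $t\ge1$ or $w$ is outer. The set $S=\{c_0,\ldots,c_t\}$ is independent and has no marked vertex. By Lemma~\ref{chord-lem}, the vertices $c_1,\ldots,c_t$ are inner.

For $0\le j<t$, let $f_j$ be the inner face containing the path $c_jxc_{j+1}$, and let $f_t$ be the front face. Let $p_j$ be the neighbor of $c_j$ along $f_j$ other than $x$; so $p_t=w$. Call $j$ \emph{active} if either $j<t$ and $f_j$ is a $5$-face, or $j=t$ and $w$ is inner. By Lemmas~\ref{gap-lem} and~\ref{contract-lem}, $f_0$ is a $4$-face. Together with our assumption, this shows that $0$ is not active.

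Let $j$ be active. We claim that $c_j$ and $p_j$ are not guarded, and that $c_j$ is the only neighbor of $p_j$ in $S$. If $G$ has a special vertex, then it is $c_t$; in this case $w$ is marked, so $t$ is not active. Thus neither $c_j$ nor $p_j$ is special. Since $c_j$ is inner, it is not guarded, and so $p_j$ is unmarked. If $p_j$ were outer, then $xc_jp_j$ would be a shortcut. By Lemma~\ref{shortcut-lem}, it would lie on a $4$-face with a marked edge at $x$. This face is $f_t$, so $j=t$ and $w$ is outer, contradicting that $j$ is active. Hence $p_j$ is not guarded. Finally, if $p_j$ had another neighbor $c_i$ in $S$, then $xc_jp_jc_i$ would be a $4$-face different from $f_j$, by Lemma~\ref{cycle-lem}. This gives $d(c_j)=2$, contradicting Lemma~\ref{conn-lem}. The claim follows.

Let $P=\{p_j: j\text{ is active}\}$. Form $H$ by deleting $S\cup\{x\}$ and marking $N=N(S)\setminus(A\cup P)$. We count the marked edges of each kind. Since $xy$ is deleted, $H$ has at most two old edges.

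Suppose $uu'$ is a new edge, with $u$ adjacent to $c_i$, with $u'$ adjacent to $c_j$, and with $i<j$. By Lemma~\ref{cycle-lem}, $xc_iuu'c_j$ is a $5$-face, which must be $f_i$. So $i$ is active and $u=p_i\in P$, a contradiction. Thus $H$ has no new edge.

Let $ua$ be a cross edge, with $a\in A$ and $u$ adjacent to $c_j$. If $c_ju\in E(C)$, then $j=0$ and $u$ is the neighbor of $c_0$ along $C$ other than $x$. By Lemma~\ref{gap-lem}, at most one cross edge arises in this way. Otherwise, Corollary~\ref{face-cor} and Lemma~\ref{gap-lem} show that $xc_jua$ is a $4$-face. So $a=y$ and $u=w$. Since $w\notin P$, the vertex $w$ is outer. Now $yw\in E(C)$ by Lemma~\ref{chord-lem}, so $d_H(y)=1$. By Remark~\ref{leaf-rem}, this cross edge lies in no piece.

So each piece of $H$ has at most three marked edges, and $H$ has a good coloring by \eqref{star}. Add $S$ to $M$ and add $x$ to $F$. The only neighbor of $x$ in $F$ is $y$, so $F$ still induces a forest. Each $M$-edge incident with $S$ has the form $c_jp_j$ with $j$ active. By the claim, these edges are pairwise disjoint and have no endpoint that is guarded in $G$. Each vertex of $P$ is outer in $H$, so it is incident with no $M$-edge of $H$. Finally, every vertex of $H$ that is guarded in $G$ lies on $C$, and so is guarded in $H$. Thus we have a good coloring of $G$, a contradiction.
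\end{proof}

\begin{lemma}\label{last-lem}
The counterexample $(G,A)$ does not exist.
\end{lemma}
\begin{proof}
Suppose first that $G$ has a special face $caza'$. Since $G$ has at most three marked edges, $(a,z)$ or $(a',z)$ is an end pair, and its front face is the special face. But $c$ is inner, so $a$ and $a'$ both have degree at least $3$. This contradicts Lemma~\ref{fan-lem}. Thus $G$ has no special vertex, and only outer vertices are guarded.

Now Lemma~\ref{fan-lem} applies to every end pair $(x,y)$. It gives $d(x)=2$, and it gives $d(y)\ge3$ because $y$ has an inner neighbor. So $(y,x)$ is not an end pair. Hence each maximal path of marked edges has at least two edges, and therefore the marked edges form a single path $R$. Fix an end pair $(x,y)$ with front face $xywc$. So $xc\in E(C)$, the vertex $w$ is inner, and $y$ is incident with two marked edges.

Let $d_0,\ldots,d_s,x$ be the neighbors of $c$ in order, where $cd_0\in E(C)$ and $d_s=w$. The set $S=\{d_0,\ldots,d_s\}$ is independent, and by Lemma~\ref{gap-lem} it has no marked vertex. If $d_j$ were outer for some $j\ge1$, then $cd_j$ would be a shortcut. By Lemmas~\ref{shortcut-lem} and~\ref{gap-lem}, it would lie on a $4$-face with $x$, so $d_j=w$. But $w$ is inner. Thus $d_1,\ldots,d_s$ are all inner.

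For $1\le j\le s$, let $g_j$ be the inner face containing the path $d_{j-1}cd_j$. When $g_j$ is a $5$-face, write it as $cd_{j-1}p_jq_jd_j$. Call $j$ \emph{active} if $g_j$ is a $5$-face and $q_j$ is inner, and let $P=\{q_j:j\text{ is active}\}$. If $j$ is active, then $d_j$ is the only neighbor of $q_j$ in $S$. Indeed, another neighbor $d_i$ would give a $4$-face $cd_jq_jd_i$, so $d_j$ would have degree $2$.

Form $H$ by deleting $T=S\cup\{c,x\}$ and marking $N=N(S)\setminus(A\cup P\cup\{c\})$. The vertex $y$ has a neighbor in $T$. It has no neighbor $u\in N$, since otherwise some cycle $cxyud_j$ would be a $5$-face incident with $xy$. By Lemma~\ref{cycle-lem}, each new edge of $H$ has the form $p_jq_j$, where $g_j$ is a $5$-face. In this case $q_j\in N$, so in $G$ the vertex $q_j$ is outer and unmarked. Let $J$ be a piece of $H$. We show that $J$ has at most three marked edges.

\smallskip
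\textbf{Case 1: $J$ has no new edge.}
We use Lemma~\ref{count-lem}(b). If $y\in V(J)$, then $J$ has at most two old edges and at most one cross edge. If $y\notin V(J)$, then $J$ has at most one old edge and at most two cross edges.

\smallskip
\textbf{Case 2: $J$ has a new edge $p_jq_j$.}
Choose $j$ to be minimum. The path $cd_jq_j$ is a $2$-chord of $G$. Let $G_1$ be its side containing $g_j$, and let $G_2$ be its other side. So $G_2$ contains $x$ and every face $g_i$ with $i>j$. The path $R$ contains $x$ and avoids the $2$-chord, so $R$ is disjoint from $G_1$. In $H$, the two sides share only the marked vertex $q_j$. Since $J$ does not split and contains $p_j$, we get $J\subseteq G_1$. Hence $J$ has no old edge, and $p_jq_j$ is its only new edge. By Lemma~\ref{count-lem}(b), it has at most two cross edges.

\smallskip
By \eqref{star}, $H$ has a good coloring. Add $S$ to $M$, and add $c$ and $x$ to $F$. This extends the forest only by the pendant path $yxc$. Each $M$-edge incident with $S$ has the form $d_jq_j$ with $j$ active. These edges are pairwise disjoint, and their endpoints are inner in $G$. Each vertex of $P$, and each vertex of $C$ that remains in $H$, is outer in $H$ and so is incident with no $M$-edge of $H$. Thus we have a good coloring of $G$, which is our final contradiction.
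\end{proof}

\subsection{Where the Matching Is Needed}\label{why-sec}

Only Lemmas~\ref{fan-lem} and~\ref{last-lem} create $M$-edges. Every other reduction inherits its $M$-edges from smaller instances. To get an independent set by the same argument, we would have to mark the vertices of $P$ as well. Each $5$-face around $x$ or $c$ could then add a marked edge, and we have no bound on the number of these faces. We do not know whether every instance with at most three marked edges has a good coloring in which $M$ is independent. A positive answer would prove the conjecture of Raspaud and Wang.

\section{Algorithmic Details}\label{alg-sec}

Consider an instance with $n$ vertices, $\mu$ unmarked vertices, and at most three marked edges. If $\mu\le1$, then we try the at most two possible colorings. If the instance splits, then we recurse on its two parts. Otherwise we test the conclusions of Section~\ref{proof-sec} in order, and we perform the reduction for the first one that fails. If none fails, then we perform the reduction in Lemma~\ref{last-lem}. Whenever a proof invokes \eqref{star}, we split the smaller instance repeatedly and recurse on the resulting pieces.

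The tests and the extremal choices require only listing the paths and cycles of length at most $5$ and computing the subgraphs that they separate. So each call takes polynomial time, apart from its recursive calls.

It remains to count the calls. No reduction increases $n$ or $\mu$, and each decreases at least one of them, so the recursion has depth at most $2n$. Now suppose that one call produces instances with $\mu_1,\ldots,\mu_\ell$ unmarked vertices. The parts of a split share only marked vertices. In a reduction that colors two overlapping graphs, every shared vertex is deleted or marked in the second graph, with at most one exception: the vertex that $z$ replaces on the outer cycle in Lemma~\ref{cycle-lem}, \ref{two-chord-lem}, or~\ref{shortcut-lem}. Thus $\sum_i\mu_i\le\mu+1$, and $\mu_i\le\mu$ for each $i$. It follows that
\[
\sum_{i\,:\,\mu_i\ge2}(\mu_i-1)\le\mu-1 .
\]
By induction, the tree of calls with at least two unmarked vertices has fewer than $\mu$ leaves. So it has $O(n^2)$ nodes, and the total running time is polynomial in $n$. This completes the proof of the Main Theorem.

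\end{document}
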